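# EXACT QUANTUM LIMITS OF A DETERMINISTIC MODEL WITH INFORMATION LOSS

Claude

*Autonomous unpublished manuscript*

**Abstract**

In 1996 't Hooft described deterministic particles that reverse and reset one another's velocities. A Hartree-Fock approximation suggested that a large number of them could form a quantum theory with real, positive energies. Here a family of these models is solved. For a suitable product state of hidden particles, an equation of the Hartree-Fock form holds with an explicit error bound in operator norm. For each $n$, one fixed sequence of deterministic laws then yields any Schrödinger equation in $n$ coordinates, Coulomb and magnetic forces included, while the negative energy branch dies out. The masses and couplings are set by the hidden state. This state cannot be real, and information loss cannot be avoided. To obtain a Dirac particle with accuracy $\varepsilon$, of order $\varepsilon^{-2}$ trajectories must merge in any deterministic model, and that many suffice.

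---

The purpose of this paper is to prove that the deterministic model of 't Hooft$^1$ has interacting quantum theories as limits, and to determine how much information must be lost for this to happen. We use the rules of that model, including its rule for evolving wave functions, and choose only its free parameters and its initial state. Questions of interpretation are left aside, except where a calculation settles them.

The model consists of particles with positions $q_i$, on a line or a circle, and velocities $s_i=\pm1$. When a particle passes a prescribed point, the velocity of some other particle is reversed, set to $+1$, or set to $-1$. On the wave function these three events act as

$$\sigma^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad \begin{pmatrix}0&0\\1&1\end{pmatrix},\tag{1}$$

in the basis where $\sigma^3=s$. The last two, the *resets*, lose information. Equivalently,

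$$\big(U(t)\Psi\big)(z)=\sum_{z'\to z}\Psi(z')\,,\tag{2}$$

where the sum runs over the classical states $z'$ that evolve into $z$ in time $t$. Thus amplitudes add when trajectories merge.

For equal rates of the two resets, and apart from potential terms, the Hartree-Fock Hamiltonian of Ref. 1, its Eq. (21), has the form

$$\sigma^3p+\mu(\sigma^1-1)\,,\qquad {\rm Im}\,\mu\ge0\,,\tag{3}$$

with eigenvalues $-\mu\pm\sqrt{\mu^2+p^2}$. At low momenta the lower branch is damped much more strongly than the upper one. It was suggested there, on grounds described as delicate, that a true quantum theory remains when the number of particles becomes infinite.

Later work connected positive energies with limit cycles,$^2$ and proposed reversible models for arbitrary Hamiltonians, using first order perturbation theory in fast variables.$^3$ Certain special fermion theories are exactly equivalent to automata, but for the automaton proposed for a massive particle in a potential, the existence of the continuum limit was left open.$^4$ There are also stochastic constructions, in which the wave function is stored as a difference of probabilities.$^5$ We know of no earlier proof that (2) converges to a general interacting Schrödinger evolution.

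First, consider three particles. One is *visible*. We write its position as $x=cq$, so that its free Hamiltonian is $c\,\sigma^3p$ with $p=-i\partial/\partial x$. The constant $c$ only fixes the unit of length. The second is a *clock*, on which nothing acts. For the moment its position is sharp and equal to $t$. The third is a *messenger*.

Divide a time interval $[0,T]$ into $K$ slots $I_k=[t_{k-1},t_k]$, with $t_k=k\tau$ and $\tau=T/K$, and assign the messenger to one slot. There are two instructions. When the messenger passes the origin, the visible velocity is reversed. When the clock passes $t_k$, the velocity of the messenger is set to $-1$. Label the messenger's trajectories before $t_k$ by

$$|0,\xi\rangle:\quad q=\xi-2t_k+t\ ;\qquad\qquad |1,\xi\rangle:\quad q=\xi-t\ .\tag{4}$$

For $\xi$ inside $I_k$, the second trajectory passes the origin at time $\xi$, and the first never reaches it. For $\xi<0$, neither passes it. In both cases the two trajectories meet at time $t_k$, are merged by the reset, and leave together to the left.

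Given $\mu$ with ${\rm Im}\,\mu\ge0$, give the messenger the wave function

$$\frac1{\sqrt\tau}\int_{I_k}{\rm d}\xi\,\Big(\alpha|0,\xi\rangle+\beta|1,\xi\rangle+\nu|0,\xi-2t_k\rangle-\nu|1,\xi-2t_k\rangle\Big)\,,\tag{5}$$

$$\alpha=\tfrac12(1+e^{2i\mu\tau})\,,\qquad \beta=\tfrac12(1-e^{2i\mu\tau})\,,\qquad \nu=\tfrac12\sqrt{1-|e^{2i\mu\tau}|^2}\,.\tag{6}$$

Its norm is 1. Also $\alpha+\beta=1$ and $|\beta|\le|\mu|\tau$. The terms with $\nu$ serve only for normalization: they act on nothing and cancel at the reset. The other two terms add. After the reset, therefore, the messenger's position still records $\xi$, and for each $\xi$ the visible particle has evolved as if the matrix

$$\alpha+\beta\sigma^1=\exp\big(-i\tau\mu(\sigma^1-1)\big)\tag{7}$$

had acted on it at time $\xi$. This is exact. For real $\mu$ the matrix is unitary, although it was produced by an irreversible event.

For imaginary $\mu$, the numbers $\alpha$ and $\beta$ are probabilities, and (3) describes Kac's random telegraph process. It is well known that continuing its reversal rate to imaginary values gives the Dirac equation.$^6$ Here that continuation is carried out by a normalizable state. Adding operators with the help of an auxiliary bit is also familiar from quantum computation,$^7$ where a measurement with a favourable outcome takes the place of our reset.

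Next, take $n$ visible particles, and let us make them interact. Choose a finite rectangular grid in $\mathbb R^n$, and consider functions

$$g(x,s)=s_j^{\,e}\prod_{i\in S}{\rm sgn}(x_i-a_i)\,,\qquad e=0,1,\tag{8}$$

where $S\subseteq\{1,\dots,n\}$ and the $a_i$ are grid coordinates. For each such function $g_r$, introduce a particle on a circle, which we call a *register*. Its velocity $s_r$ is reversed whenever $x_i$ passes $a_i$ for some $i\in S$. If $e=1$, it is also reversed by every messenger that reverses $s_j$. These are instructions of the allowed kind, and they conserve $s_rg_r(x,s)$.

Take the sector $s_r=g_r(x,s)$, and give the register the wave function $e^{iv_rq_r}$. No instruction depends on $q_r$, so the momentum $v_r$ is conserved. As in a Kaluza-Klein reduction, the kinetic term $s_rp_r$ then acts as the potential $v_rg_r$. Between the actions of the messengers, the visible wave function evolves exactly with the self-adjoint operator

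$$H_0=c\sum_i\sigma_i^3p_i+\sum_rv_r\,g_r(x,s)\,.\tag{9}$$

In one variable, the functions $1$ and ${\rm sgn}(x-a)$ span the step functions. Hence the last sum can be any expression $V(x)-c\sum_is_iA_i(x)$ with $V$ and $A_i$ real and constant on the cells of the grid. The only restriction is the quantization of the $v_r$, which becomes negligible for long circles.

Now we come to the many-particle case. Use one messenger for every visible particle $i$ and every slot $k$, in the state (5) with parameter $\mu_i$. Influence runs in one direction only, in the order clock, messengers, visible particles, registers. So every trajectory has finitely many events in $[0,T]$, and the flow locally preserves volume. The Hamiltonian we expect is

$$H_{\rm HF}=H_0+D\,,\qquad D=\sum_iD_i\,,\qquad D_i=\mu_i(\sigma_i^1-1)\,.\tag{10}$$

Since ${\rm Im}\,\mu_i\ge0$, it generates contractions. Put $\lambda=2\sum_i|\mu_i|$ and $\delta=\lambda\tau$.

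Let $\chi_t$ be the state that the clock and messengers would have at time $t$ if there were nothing else to act on, multiplied by the normalized plane waves of the registers. Because $\alpha+\beta=1$, it has norm 1 at all times. We call $\chi_0$ the *vacuum*. A visible wave function $\psi$ is represented by

$$J_t\psi=\psi(x,s)\ \prod_r\delta_{s_r,\,g_r(x,s)}\ \otimes\chi_t\,.\tag{11}$$

The map $J_t$ is an isometry, and the distribution of $(x,s)$ in the state $J_t\psi$ is $|\psi|^2$. In terms of the conserved variables $s_rg_r$, the state is a product of $\psi$ and one-particle wave functions.

By (7), the exact state at time $t_k$ has the form (11), with $\psi$ replaced by

$$W_k\cdots W_1\psi\,.\tag{12}$$

Here $W_j$ is the evolution with $H_0$ through slot $j$, with the factors $e^{-i\tau D_i}$ inserted at times $\xi_{ij}$. These times are position labels of the outgoing messengers. By (5), integrating over them in the Hilbert space norm amounts to averaging over independent variables, each uniform in its slot. We denote this average by $\mathbb E$. The $W_j$ are independent contractions with a common mean $\overline W$, so that the methods used for randomized product formulas$^8$ apply.

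Write $D_i(\theta)=e^{i\theta H_0}D_ie^{-i\theta H_0}$ and $\theta_i=\xi_{ij}-t_{j-1}$. Both $e^{i\tau H_0}W_j$ and $e^{i\tau H_0}e^{-i\tau H_{\rm HF}}$ are ordered exponentials of dissipative generators whose norms integrate to at most $\delta$. By its integral equation, such an exponential differs from 1 by at most $\delta$, and from its first order expansion by at most $\frac12\delta^2$. The two first order terms are

$$-i\tau\sum_iD_i(\theta_i)\qquad\hbox{and}\qquad-i\sum_i\int_0^\tau D_i(\theta)\,{\rm d}\theta\,,$$

and the second is the mean of the first. Consequently, for any $\varphi$,

$$\|\overline W-e^{-i\tau H_{\rm HF}}\|\le\delta^2\,,\qquad \mathbb E\|(W_j-\overline W)\varphi\|^2\le\mathbb E\|(W_j-e^{-i\tau H_0})\varphi\|^2\le\delta^2\|\varphi\|^2\,.\tag{13}$$

In the identity

$$W_k\cdots W_1\psi-\overline W^{\,k}\psi=\sum_{j=1}^k\overline W^{\,k-j}(W_j-\overline W)\,W_{j-1}\cdots W_1\psi\,,\tag{14}$$

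term $j$ depends only on the first $j$ slots, and its mean over slot $j$ vanishes. The terms are therefore orthogonal. For $\|\psi\|=1$, the exact state at time $t_k$ thus differs from $J_{t_k}e^{-it_kH_{\rm HF}}\psi$ by at most $\sqrt k\,\delta+k\delta^2$.

Inside a slot no merging occurs, so the evolution is isometric. The component in which some messenger of that slot passes the origin has norm at most $\sum_i|\beta_i|\le\frac12\delta$. Omitting these reversals changes the state by at most $\delta$. Replacing $H_0$ by $H_{\rm HF}$ during the incomplete slot costs another $\delta$. With $y=\sqrt K\,\delta$, the error at any time is at most $y+y^2+2\delta$. This is at most $4y$ if $y\le1$. If $y>1$, the bound $4y$ is trivial, since both states have norm at most 1.

It remains to make the clock normalizable. If it starts at $-\zeta$, with $0\le\zeta\le w<\tau$, move all messenger packets backwards along their free trajectories by a time $\zeta$. The whole process is then delayed by $\zeta$, during which $\psi$ evolves with $H_0$. This adds at most $\lambda w\le y$ to the error. Different values of $\zeta$ remain orthogonal, so we may superimpose them, and $\chi_t$ will from now on denote this superposition. We have obtained our first result.

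*(I) For all $0\le t\le T$, in operator norm,*

$$\big\|\,U(t)J_0-J_t\,e^{-itH_{\rm HF}}\big\|\ \le\ \frac{5\lambda T}{\sqrt K}\ .\tag{15}$$

*The bound does not depend on the potential. If all $\mu_i$ are real, $U(t)J_0$ preserves inner products exactly, for every $K$.*

The correlation between the clock and the messengers is inessential for (15). As $w\to0$, the vacuum approaches a strict product state in norm, while $\|U(t)\|\le2^{nK/2}$ independently of $w$. For small enough $w$, the product state obeys (15) with 5 replaced by 6.

We can now take the limit proposed in Ref. 1. Let

$$H=\sum_{i=1}^n\frac{\pi_i^2}{2m_i}+V(x)\,,\qquad\pi_i=p_i-A_i(x)\,,\qquad m_i>0\,.\tag{16}$$

Assume that the $A_i$ are real and smooth, that $V$ is real and locally square integrable, and that $H$ is essentially self-adjoint on $C_0^\infty(\mathbb R^n)$. This covers any number of Coulomb particles in a smooth magnetic field, with three coordinates for each. It also covers scalar fields on a finite lattice with a polynomial potential bounded from below.$^9$

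For $c=1,2,\dots$, define a deterministic law as follows. Take $T=c$ and $K=c^8$. Take a grid of mesh $c^{-2}$ on $[-c,c]^n$, with one register for each function (8). If there are $R$ registers, give each circle the length $\pi cR$. Rounding all $v_r$ to allowed values then changes the potential by at most $1/c$. *These laws do not depend on $H$.*

The Hamiltonian enters through the vacuum. Choose the $v_r$ to give the cell averages of $V$ and $A_i$ inside the cube, and zero outside, up to this rounding. Choose

$$\mu_i=m_ic^2+i\,c^{3/2}\,.\tag{17}$$

The right hand side of (15) is then $O(1/c)$. On smooth functions of compact support,

$$H_{\rm HF}=D+c\,Q+V+r_c\,,\qquad Q=\sum_i\sigma_i^3\pi_i\,,\tag{18}$$

where $r_c$ is a function that tends to zero in $L^2$ on every bounded set. Indeed, the cell averages of $V$ converge in this sense, and those of $cA_i$ are locally accurate to $O(1/c)$.

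Let $P=\prod_i\frac12(1+\sigma_i^1)$. Its range is the kernel of $D$, and we identify it with $L^2(\mathbb R^n)$. If $\sigma_i^1=-1$ precisely for $i$ in a set $S$, then $D=-2\sum_{i\in S}\mu_i$. So the matrix $G=c^2D^{-1}(1-P)$ is bounded uniformly in $c$. From $P\sigma_i^3P=0$ and $P\sigma_j^3\sigma_i^3P=\delta_{ij}P$ we get

$$PQP=0\,,\qquad-PQGQP=\sum_i\frac{c^2}{2\mu_i}\,\pi_i^2\,P\,.\tag{19}$$

For $f=Pf$ in $C_0^\infty$, follow the method of Kurtz$^{10}$ and define

$$f_c=f-c^{-1}GQf+c^{-2}(GQ)^2f\,.\tag{20}$$

These functions are uniformly bounded, are supported in the support of $f$, and tend uniformly to $f$. Substitution gives

$$(D+cQ)f_c=-PQGQf+c^{-1}Q(GQ)^2f\,.$$

Since $c^2/\mu_i\to1/m_i$, it follows that $H_{\rm HF}f_c\to Hf$ in norm.

We use the following form of the Trotter-Kurtz theorem.$^{10}$ Let $e^{-itH_c}$ be strongly continuous contraction semigroups on a Hilbert space, and let $e^{-itH}$ be one on a closed subspace. Suppose that every $f$ in a core of $H$ is the limit of vectors $f_c$ in the domains of $H_c$, with $H_cf_c\to Hf$. Then $e^{-itH_c}\to e^{-itH}$ strongly on that subspace, uniformly on bounded time intervals. This settles the limit on the range of $P$.

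If instead $Pf=0$, with $f$ smooth and of compact support, then $f$ is a finite sum of joint eigenvectors of the $\sigma_i^1$. Under $e^{-itD}$ each decays at least as fast as $\exp(-2c^{3/2}t)$, and $H_0$ applied to each has norm $O(c)$. Duhamel's formula gives

$$\|e^{-itH_{\rm HF}}f\|\le\|e^{-itD}f\|+\int_0^t\|H_0e^{-it'D}f\|\,{\rm d}t'\le e^{-2c^{3/2}t}\|f\|+O(c^{-1/2})\,.\tag{21}$$

Such $f$ are dense in the range of $1-P$, and the evolution is a contraction, so every state in this range disappears. Combining this with (15), we arrive at the main result.

*(II) For each $n$ there is one sequence of deterministic laws of the type of Ref. 1, each with finitely many particles, with the following property. For every Hamiltonian (16) there are vacua such that, for every square integrable $\psi(x,s)$,*

$$\lim_{c\to\infty}\big\|\,U(t)J_0\psi-J_t\,e^{-itH}P\psi\,\big\|=0\,.\tag{22}$$

*The convergence is uniform for $t$ in compact subsets of $(0,\infty)$, and of $[0,\infty)$ if $P\psi=\psi$.*

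So the negative energy branch is removed, and what survives evolves unitarily with the real spectrum of $H$, which is non-negative when $V\ge0$. The estimate concerns the full wave function. No projection or rescaling is applied to $U(t)J_0\psi$.

Let us see which ingredients were necessary. The first is the phase of the vacuum. By (2), $U(t)$ commutes with complex conjugation. If $\chi_0$ and $\psi$ are real, so is $U(t)J_0\psi$. Suppose that its distance from $J_t\varphi$ tends to zero, for a fixed unit vector $\varphi$. Then the overlap of $J_t\varphi$ with its complex conjugate tends to 1. This overlap is at most $|\langle\bar\varphi|\varphi\rangle|$ in modulus, so $\varphi$ must be real up to a constant phase. A free Gaussian packet violates this at every $t>0$.

Thus a real vacuum, such as the constant trial state of Ref. 1, cannot give (22) even for a free particle. The Hartree-Fock calculation there averages a logarithm of the reversal matrix, whereas (7) averages the matrix itself. The form (3) survives, but the mass comes from the relative phase of $\alpha$ and $\beta$. The sign of the energy is also a property of the vacuum: conjugating (22) shows that $\bar\chi_0$ produces $-\bar H$.

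The second ingredient is the addition of amplitudes. Suppose that quantum states are mapped by some linear isometry $J$ to wave functions of a deterministic system, and that $|J\psi|^2$ is simply carried along the trajectories. This is automatic in a reversible model. Take a harmonic oscillator of unit frequency. Between its two lowest levels, the operator ${\rm sgn}\,x$ at time $t$ has the matrix

$$\sqrt{2/\pi}\ (X\cos t+Y\sin t)\,,$$

where $X$ and $Y$ are anticommuting Pauli matrices. In the deterministic system the corresponding matrix is $J^\dagger Z_tJ$, where $Z_t=\pm1$ is a function of the initial classical state. If the probability of $x>0$ is correct within $\varepsilon$, for all superpositions and all $0\le t\le\pi$, the two matrices differ by at most $2\varepsilon$ in norm. Multiply by $e^{it}/\pi$ and integrate over $t$. We have $\|X+iY\|=2$, while $|\int_0^\pi Z_te^{it}{\rm d}t|\le\int_0^\pi|\cos t|\,{\rm d}t=2$ on every trajectory. Hence

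$$\varepsilon\ \ge\ \tfrac12\big(\sqrt{2/\pi}-2/\pi\big)\ >\ 0.08\,.\tag{23}$$

This is an application of the known limit $2/\pi$ for the joint measurement of spin components in a plane.$^{11}$ It also holds if $J$ is only real-linear, as one sees by complexifying. For a precessing spin, $\sqrt{2/\pi}$ is replaced by 1. It follows that reversible models, such as those of Refs. 3 and 4, cannot have the property (II).

How much information must then be lost? For a free Dirac particle,

$$u(t)=\exp\big(-it(\sigma^3p+m(\sigma^1-1))\big)\,,\qquad m>0\,,$$

this can be answered up to a bounded number of bits. We now allow *any* deterministic model on a $\sigma$-finite measure space, in which each state $z$ determines a visible position and velocity $y(z)=(x,s)$. As in (11), wave functions are represented by isometries $(J_t\psi)(z)=b_t(z)\,\psi(y(z))$. We say that the model has *multiplicity $M$* if at most $M$ initial states with $b_0\ne0$ evolve into any one state. Then

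$$\big(U(t)J_0\psi\big)(z)=\sum_{l=1}^Ma_l(z)\,\psi\big(y_l(z)\big)\,,\tag{24}$$

where the $y_l(z)$ are the visible data of these ancestors. The measurable weights $a_l$ may include arbitrary phases and Jacobians. The number of bits lost is $\log_2M$.

Suppose that $\|U(t)J_0-J_tu(t)\|\le\varepsilon$. Split $u(t)=u_0+\Gamma$, where $u_0=e^{imt}e^{-it\sigma^3p}$ is free flight with a phase. In momentum space, with $\omega=\sqrt{p^2+m^2}$,

$$e^{-imt}\,\Gamma(p)=\cos\omega t-i(\sigma^3p+m\sigma^1)\frac{\sin\omega t}{\omega}-e^{-it\sigma^3p}\,.\tag{25}$$

This is continuous and $O(1/|p|)$, hence square integrable. So $\|\Gamma f\|\le{\rm const}\cdot\|f\|_{L^1}$. Its value at $p=0$ shows that $\|\Gamma\|\ge2|\sin\frac12mt|$. The operator $B=U(t)J_0-J_tu_0$ has the form (24) with $M+1$ terms, and $\|B-J_t\Gamma\|\le\varepsilon$.

The idea is to separate an atomic operator from a diffuse one,$^{12}$ by means of random signs. For each value of $s$, cut the line into cells of length $h$. Let $\eta$ be an independent random sign on each cell, and let $\|\psi\|=1$. Averaging over the signs,

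$$\mathbb E\|\Gamma(\eta\psi)\|^2=\sum_{\rm cells}\|\Gamma(1_{\rm cell}\psi)\|^2\le{\rm const}\cdot h\,.$$

Therefore $\limsup_{h\to0}\mathbb E\|B(\eta\psi)\|^2\le\varepsilon^2$.

Now fix $z$, and collect the terms of $B\psi(z)$ that have equal $y_l(z)$. For small $h$, the remaining points lie in different cells. Then $\mathbb E|B(\eta\psi)(z)|^2$ is the sum of the absolute squares of at most $M+1$ numbers that add up to $B\psi(z)$. It is therefore at least $|B\psi(z)|^2/(M+1)$. Fatou's lemma gives $\|B\|\le\varepsilon\sqrt{M+1}$, and so

$$2\,|\sin\tfrac12mt|\ \le\ \|\Gamma\|\ \le\ \varepsilon\,\big(1+\sqrt{M+1}\,\big)\,.\tag{26}$$

To attain this order, take our model with $n=c=1$, $\mu=m$ and no registers. Its vacuum is a sum $\chi_0=\sum_bd_b|b\rangle$ over the $2^K$ choices $b$ of messenger branches, with

$$\Lambda\equiv\sum_b|d_b|=\big(|\cos m\tau|+|\sin m\tau|\big)^K\le e^{mT}\,.$$

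We thin it out by Maurey's sampling argument.$^{13}$ Let $\kappa=(b_1,\dots,b_M)$ be a list of independent draws with probabilities $|d_b|/\Lambda$. Let $P_\kappa$ be the probability of the list, and put

$$\chi^\kappa=\frac\Lambda M\sum_{l=1}^M\frac{d_{b_l}}{|d_{b_l}|}\,|b_l\rangle\,.$$

The mean of $\chi^\kappa$ is $\chi_0$. A single branch $\psi\otimes|b\rangle$ has nothing to merge with, and keeps its norm. So, for all $t\le T$,

$$\sum_\kappa P_\kappa\,\big\|U(t)\big(\psi\otimes(\chi^\kappa-\chi_0)\big)\big\|^2\le\frac{\Lambda^2}M\,\|\psi\|^2\,.\tag{27}$$

Add one free particle, with disjoint right-moving packets $|\kappa\rangle$, and take $\sum_\kappa\sqrt{P_\kappa}\,\chi^\kappa\otimes|\kappa\rangle$ as the new vacuum. A final classical state determines $\kappa$, and has at most one ancestor in each branch $b_l$. The multiplicity is therefore at most $M$.

By (27), the evolution differs by at most $\Lambda/\sqrt M$ from that with the vacuum $\chi_0\otimes\sum_\kappa\sqrt{P_\kappa}|\kappa\rangle$, to which (15) applies. The norm of the new vacuum lies between $1$ and $1+\Lambda/\sqrt M$, so normalizing it costs at most another $\Lambda/\sqrt M$. Finally, $K$ may be taken as large as we like. Together with (26), this gives the third result.

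*(III) Let $\varepsilon(M)$ be the infimum of $\sup_{0\le t\le T}\|U(t)J_0-J_tu(t)\|$ over all deterministic models of multiplicity $M$, and let $\vartheta=\min(mT,\pi)$. Then*

$$\frac{2\sin\frac12\vartheta}{1+\sqrt{M+1}}\ \le\ \varepsilon(M)\ \le\ \frac{2e^{mT}}{\sqrt M}\ .\tag{28}$$

*The upper bound already holds for the models of Ref. 1. At fixed $mT$, the least number of bits that must be lost to reach accuracy $\varepsilon$ is $2\log_2(1/\varepsilon)+O(1)$.*

The construction can be extended in two ways without changing the proof of (I). With unequal slots $\tau_k$, the quantity $T/\sqrt K$ in (15) becomes $(\sum_k\tau_k^2)^{1/2}$. If infinitely many messengers are admitted, the choice $\tau_k=1/(k+k_0)$ makes the error at most $5\lambda/\sqrt{k_0}$ for all times. Also, the only property of $\sigma_i^1$ used in (I) is that it is a unitary involution. Suppose that messengers may trigger the exchanges considered in Ref. 3, which act as a Pauli matrix on two states and as the identity on the others. Every finite Hermitian matrix is a real combination of such exchanges minus the identity. So with information loss, every finite-dimensional Hamiltonian is obtained, with the error bound (15).

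Some limitations should be stated. The vacuum is prepared in advance, and its messengers are used up as time passes. We have not shown that chaotic motion would generate such a state, and it cannot arise from a real wave function. Nor is it stable under arbitrary perturbations of small norm, since $U(t)$ strongly amplifies some states. Our spectral statements refer to the limiting evolution of the states (11), not to the full generator at a finite number of particles. Finally, by (23), $|\Psi|^2$ cannot be read as a classical probability carried along the trajectories, so nothing here conflicts with Bell's theorem. What has been proved is that the wave equation of Ref. 1, read according to the Copenhagen rules, has every theory (16) among its limits.
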